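\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\def\H{{\mathbb H}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\G{{\Gamma}}
\def\g{{\gamma}}
\def\ee{{\varepsilon}}
\def\Im{\mathrm{Im}}
\def\SL{\mathrm{SL}}
\def\GL{\mathrm{GL}}
\def\mah{\operatorname{mah}}
\def\lqs{\leqslant}
\def\gqs{\geqslant}
\def\cC{{\mathcal C}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\cY{{\mathcal Y}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\begin{document}

\title{Irrationality of non-holomorphic Eisenstein series\\ and Eichler integrals at almost all CM points}
\author{Claude}
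\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every integer $h\gqs 2$, the non-critical values $E_k^*(z,h)$ of the non-holomorphic Eisenstein series are shown to be irrational at almost all CM points $z$. Outside an exceptional set that is smaller by a power, they satisfy no algebraic relation of small degree with $\pi$ and the CM period. The same is proved for Epstein zeta values, for the Lambert series in Ramanujan's formula for $\zeta(2h-1)$, and for Eichler integrals of cusp forms.
\end{abstract}

\section{Introduction}
\subsection{Eisenstein series at CM points}
Put $\G=\SL_2(\Z)$ and write $z=x+iy$ for a point of the upper half plane $\H$. For a matrix $\g$ with bottom row $(c,d)$, set $\nu(\g,z):=cz+d$. In the normalization of O'Sullivan \cite{OS}, the completed non-holomorphic Eisenstein series of even weight $k$ is
\[
E_k^*(z,s):=\theta_k(s)\sum_{\g\in\G_\infty\backslash\G}\left(\frac{\nu(\g,z)}{|\nu(\g,z)|}\right)^{-k}\Im(\g z)^s,
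\qquad \theta_k(s):=\pi^{-s}\G(s+|k|/2)\zeta(2s).
\]
We take $s$ to be an integer $h\gqs 2$. Closely related are the series
\[
U_k(z):=\sum_{m=1}^\infty\sigma_{k-1}(m)e^{2\pi imz},\qquad
V_k(z):=\sum_{m=1}^\infty\sigma_{k-1}(m)e^{-2\pi im\overline z}\sum_{n=0}^{-k}\frac{(4\pi my)^n}{n!},
\]
where $\sigma_s(m)$ is the sum of the $s$th powers of the divisors of $m$. Ramanujan's formula for $\zeta(2h-1)$ is the transformation law of the Eichler integral $U_{2-2h}$, and $V_{2-2h}$ obeys the companion law found in \cite{OS}. At $z=i$, for example,
\begin{equation}\label{z3}
\zeta(3)=\frac{7\pi^3}{180}-2U_{-2}(i).
\end{equation}
Formulas like \eqref{z3} raise the question, studied by Gun, Murty and Rath \cite{GMR}, of the arithmetic nature of these functions at algebraic points.

A {\em CM point} of discriminant $d=b^2-4ac<0$ is the root $z\in\H$ of $az^2+bz+c$, where $a>0$, $b$, $c$ are coprime integers. Let $\cC(X)$ be the set of CM points that come from reduced forms with $|d|\lqs X$. These lie in the standard fundamental domain, and $|\cC(X)|\asymp X^{3/2}$. Let $j$ be the modular invariant and $\Delta$ the discriminant cusp form. The algebraic integers $j(z)$ of a given discriminant form one Galois orbit, and they all lie in the ring class field $K_d:=\Q(\sqrt d,j(z))$; see \cite{Cox}.

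There are two ranges of $k$ to consider. If $k\gqs 2h$ then $E_k^*(z,h)$ comes from a nearly holomorphic form, and complex multiplication gives
\begin{equation}\label{crit}
E_k^*(z,h)^{12}\in K_d\cdot\pi^{6k}\Delta(z)^k;
\end{equation}
see \cite[Sect. 6]{Za}. Chudnovsky \cite{Chu} proved that $\pi$ and $\Delta(z)$ are algebraically independent, so these values are zero or transcendental. The range $k\lqs -2h$ follows by conjugation. Our subject is the remaining range $|k|<2h$, where the numbers $E_k^*(z,h)$ are essentially non-critical values of partial Hecke $L$-series.

\subsection{Main results}
Let $z$ be a CM point of discriminant $d$, let $\xi=(\xi_1,\dots,\xi_r)\in\C^r$ and let $M\gqs 1$. We call a complex number {\em $M$-algebraic at $(z,\xi)$} if it is a root of a nonzero polynomial of degree at most $M$ whose coefficients lie in the $K_d$-span of the monomials of degree at most $M$ in
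\[
\pi,\quad\Delta(z),\quad\xi_1,\ \dots,\ \xi_r.
\]
No bound is placed on heights. Rational numbers are $1$-algebraic, and the values in \eqref{crit} are $M$-algebraic with $M$ depending only on $k$.

\begin{theorem}\label{main1}
Let $h\gqs 2$ and $r\gqs 0$ be integers. Let $\Psi(z)$ be one of the functions
\[
E_k^*(z,h)\quad(k\in2\Z,\ |k|<2h),\qquad U_{2-2h}(z),\qquad V_{2-2h}(z).
\]
There exists $\eta>0$ so that, for all $X\gqs 1$ and all $\xi\in\C^r$,
\begin{equation}\label{bound}
\#\bigl\{z\in\cC(X):\Psi(z)\text{ is $X^\eta$-algebraic at }(z,\xi)\bigr\}\ll X^{3/2-\eta}.
\end{equation}
The number $\eta$ and the implied constant depend only on $h$ and $r$.
\end{theorem}

Thus, at almost all $z\in\cC(X)$, the value $\Psi(z)$ is either transcendental or of degree greater than $X^\eta$. By \eqref{crit}, the condition $|k|<2h$ cannot be relaxed. Since \eqref{bound} is uniform in $\xi$, we may also compare values at different points.

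\begin{cor}\label{indep}
Let $\Psi$ be as above and $r\gqs1$. There exists $\eta>0$ so that, for all but $O(X^{3r/2-\eta})$ tuples $(z_1,\dots,z_r)\in\cC(X)^r$, the numbers $\pi,\Psi(z_1),\dots,\Psi(z_r)$ satisfy no nonzero polynomial relation over $\Q$ of degree at most $X^\eta$. In particular, the CM values of $\Psi$ span a $\Q$-vector space of infinite dimension.
\end{cor}

The case $k=0$ shows that the Epstein zeta value
\[
\sum_{(m,n)\neq(0,0)}\frac1{(am^2+bmn+cn^2)^h}
\]
is irrational for almost all classes of positive definite integral forms; see Section \ref{apps}.

For comparison, the values at $z=i$ involve $\zeta(2h-1)$ and $\zeta(h)L(h,\chi_{-4})$. The irrationality of $\zeta(3)$ is due to Ap\'ery \cite{Ape}, and Beukers \cite{Beu} recast his proof in terms of Eichler integrals. Irrationality proofs have since been given for $L(2,\chi_{-3})$ in \cite{CDT}, for $\zeta(5)$ in \cite{Fau} and for $L(2,\chi_{-4})$ in \cite{OAI}. These arguments rest on numerical inequalities special to small weights. The results of Ball and Rivoal \cite{BR} and their successors, most recently \cite{FLSZ}, let the weight grow and reach a proportion of the values that tends to zero. Theorem \ref{main1} applies in every fixed weight and reaches a proportion tending to one. We know of no earlier proof that, for a given $h$, even infinitely many CM values of $E_0^*(z,h)$ are irrational. On the other hand, the theorem does not establish the transcendence of any value and says nothing about a prescribed point. In particular it gives no new information on $\zeta(2h-1)$ itself.

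Theorem \ref{main1} is a special case of a result for all modular forms on $\G$. Let $f$ and $g$ be holomorphic modular forms of weight $2h$ for $\G$ with algebraic Fourier coefficients, not both zero. Fix $u,v\in\Z_{\gqs0}$ with $u+v=2h-2$ and define
\begin{equation}\label{phi}
Q_z(\tau):=(\tau-z)^u(\tau-\overline z)^v,\qquad
\Phi(z):=\int_i^zf(\tau)Q_z(\tau)\,d\tau+\int_i^{-\overline z}g(\tau)Q_z(-\tau)\,d\tau.
\end{equation}

\begin{theorem}\label{main2}
For each $r\gqs0$ there exists $\eta>0$ so that \eqref{bound} holds with $\Psi=\Phi$ for all $X\gqs1$ and $\xi\in\C^r$. The number $\eta$ and the implied constant depend only on $f$, $g$, $h$ and $r$.
\end{theorem}

The proof runs as follows. There are about $X^{3/2}$ points in $\cC(X)$, and each $j(z)$ has degree at most about $X^{1/2}$. In Section \ref{criterion} we show that a large differential system cannot have values of small rank at a set of algebraic points that is much larger than their degrees. Three steps bring $\Phi$ within reach of this criterion. Isogenies of small degree turn one function into many. Restriction to a rational geodesic, which still carries about $X^{3/4}$ of the points, makes $\overline z$ a holomorphic function of $z$. Finally, the $z$ inside $Q_z$ is treated as a separate variable that is never differentiated. This keeps the integrals with other exponents $(u,v)$, about which nothing is assumed, out of the Taylor expansions.

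The criterion belongs with the Schneider-Lang theorems for points of varying degree, as in \cite{Ber,Gas,Her}, though it needs only a small disc. Its ingredients are Galochkin's condition on denominators \cite{Gal}, Shidlovsky's lemma at several points \cite{BB}, a subspace of extremal slope as in \cite{FW}, and interpolation determinants \cite{Lau,Bos}. Playing many independent functions against their denominators is central to \cite{CDT}, and isogenies were used to supply algebraic points in \cite{BDGP}.

\section{Eisenstein series as Eichler integrals}\label{eich}
We first deduce Theorem \ref{main1} from Theorem \ref{main2}. For $u+v=2h-2$, integrating term by term along $\tau=z+is$ gives
\begin{align}
I_{u,v}(z)&:=\int_z^{i\infty}U_{2h}(\tau)(\tau-z)^u(\tau-\overline z)^v\,d\tau\notag\\
&\phantom{:}=(-2\pi i)^{1-2h}\sum_{m=1}^\infty\sigma_{1-2h}(m)e^{2\pi imz}\sum_{n=0}^v\binom vn(u+n)!\,(4\pi my)^{v-n}.\label{iuv}
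\end{align}

\begin{prop}\label{asint}
We have
\[
U_{2-2h}(z)=\frac{(-2\pi i)^{2h-1}}{(2h-2)!}I_{2h-2,0}(z),\qquad
V_{2-2h}(z)=\frac{(-2\pi i)^{2h-1}}{(2h-2)!}I_{0,2h-2}(-\overline z).
\]
For even $k$ with $|k|<2h$, put $u=h-1-k/2$ and $v=h-1+k/2$. Then
\[
E_k^*(z,h)=\theta_k(h)y^h+\theta_k(1-h)y^{1-h}
+\frac{2(-1)^{k/2}i^{1-2h}}{\min(u,v)!}\,\pi^hy^{1-h}\bigl(I_{u,v}(z)+I_{v,u}(-\overline z)\bigr).
\]
\end{prop}
\begin{proof}
The first two identities are cases of \eqref{iuv}. By \cite[Thm. 1.2]{OS}, the constant term of $E_k^*(z,h)$ is as shown and, for $m\gqs1$, the factor multiplying $e^{2\pi imz}$ is
\[
\frac{(-1)^{k/2}}{\min(u,v)!}\frac{\sigma_{2h-1}(m)}{m^h}\sum_{n=0}^v\binom vn(u+n)!\,(4\pi my)^{k/2-n}.
\]
The factor multiplying $e^{-2\pi im\overline z}$ is found by changing the sign of $k$, which interchanges $u$ and $v$. Now compare with \eqref{iuv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}, assuming Theorem \ref{main2}]
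Take each of $f$, $g$ to be $0$ or the modular form $\zeta(1-2h)/2+U_{2h}$, according to which integrals occur for $\Psi$ in Proposition \ref{asint}. With this modular form, the two integrals in \eqref{phi} differ from $-I_{u,v}(z)$ and $-I_{v,u}(-\overline z)$ by fixed polynomials in $z$ and $\overline z$. Append to $\xi$ the coefficients of these polynomials, along with $i$, $\theta_k(h)$ and $\theta_k(1-h)$, to get $\xi'$. At a CM point we have $z,\overline z,iy\in K_d$. Hence $\Psi(z)=c_1\Phi(z)+c_0$, where $c_1\neq0$ and $c_0$ are polynomials over $K_d$ in $\pi$ and $\xi'$ of degree $O_h(1)$. So if $\Psi(z)$ is $M$-algebraic at $(z,\xi)$, then $\Phi(z)$ is $O_h(M)$-algebraic at $(z,\xi')$. Apply Theorem \ref{main2} and halve $\eta$.
\end{proof}

\section{Differential systems at many algebraic points}\label{criterion}
\subsection{The criterion}
Let $t$ be a complex variable, fix a positive integer $N_0$, and put
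\[
J:=t(t-1728),\qquad B:=N_0^2J^6,\qquad \partial:=\frac{\partial}{\partial t},\qquad \partial_n:=\frac{\partial^n}{n!},\qquad \ell_n:=\operatorname{lcm}(1,\dots,n),
\]
with $\ell_0=1$. Fix a disc $|t-t_0|\lqs4\rho$ that contains neither $0$ nor $1728$. We consider functions $F(t,w)$ that are polynomials in $w$ with coefficients holomorphic near this disc. A finitely generated $\Z[t]$-module $\cL$ of such functions has {\em type $\kappa\in\Z_{\gqs0}$} if there is a positive integer $c$ with
\begin{equation}\label{type}
c\,\ell_n^\kappa B^n\partial_n\cL\subseteq\cL\qquad\text{for all }n\gqs0.
\end{equation}
Its {\em rank} is the dimension of its span over $\Q(t)$. For an algebraic integer $\alpha$, let $\mah(\alpha)$ be the sum of $\log^+|\alpha'|$ over its conjugates $\alpha'$.

\begin{theorem}\label{crt}
Let $\cL$ have type $\kappa$ and rank $R$, with all its elements of degree less than $T$ in $w$. Suppose we are given $P$ distinct algebraic integers $\alpha$ with $|\alpha-t_0|\lqs\rho$, and $P$ distinct complex numbers $w_\alpha$. Let $A,W\gqs1$ be such that, for each $\alpha$,
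\begin{enumerate}
\item the $\Q(\alpha)$-span $Y_\alpha$ of the numbers $F(\alpha,w_\alpha)$, $F\in\cL$, has dimension at most $A$;
\item $[\Q(\alpha):\Q](1+\kappa+\log N_0)+\mah(\alpha)+\log(2+|t_0|+\rho+1/\rho)\lqs W$.
\end{enumerate}
Then, for an absolute constant $C$,
\[
P\lqs C\,TAW\qquad\text{or}\qquad R\lqs C\,T(AW)^2.
\]
\end{theorem}

The heights of the linear relations behind (i) play no role. They disappear in the proof because an auxiliary parameter $N$ tends to infinity with all the above data fixed. We may assume $R\gqs1$ and $P\gqs2T$.

\subsection{Formal solutions and a zero estimate}
The $\Q(t)$-span $\cM_0$ of $\cL$ is stable under $\partial$. By \eqref{type}, each $F\in\cM_0$ has a Laurent expansion $F(\alpha+\ee,w_\alpha)=\sum a_n\ee^n$ with all $a_n\in Y_\alpha$. Let $p$ be the minimal polynomial of $\alpha$ and identify $\Q(\alpha)$ with $k_p:=\Q[t]/(p)$. Every $\Q(\alpha)$-linear map $\varphi:Y_\alpha\to\Q(\alpha)$ gives a map
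\[
s:\cM_0\to k_p((\ee)),\qquad s(F):=\sum\varphi(a_n)\ee^n.
\]
This commutes with differentiation and is $\Q(t)$-linear, where $t$ acts on the right as $(t\bmod p)+\ee$. Let $S_p$ be the $k_p$-span of these maps, taken over all $\varphi$ and all of our points $\alpha$ that are roots of $p$.

For a $\partial$-stable subspace $\cM\subseteq\cM_0$, let $n_p(\cM)$ be the dimension of the space of restrictions to $\cM$ of the elements of $S_p$. Set $e(\cM):=\sum_pn_p(\cM)\deg p$. Among the nonzero $\partial$-stable subspaces, choose one that minimizes $e(\cM)/\dim\cM$, and call it $\cM$ from now on. Then
\begin{equation}\label{mu}
\sum_pn_p(\cM)\lqs PA,\qquad \mu:=\frac{e(\cM)}{\dim\cM}\lqs\frac{e(\cM_0)}R\lqs\frac{PAW}R.
\end{equation}
Fix a basis $F_1,\dots,F_{R'}$ of $\cM$ contained in $\cL$. The function $F_1(\cdot,w)$ vanishes identically for fewer than $T$ values of $w$. Call $\alpha$ {\em active} if $F_1(\cdot,w_\alpha)\neq0$. At least $P/2$ points are active, and in particular $\mu>0$.

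\begin{lemma}\label{zero}
There is an integer $C_0\gqs0$, independent of $L$ and $N$, with the following property. Let $F=\sum_lb_lF_l$ be nonzero, with $b_l\in\Q[t]$ of degree less than $L$. If $s(F)=O(\ee^N)$ for all $p$ and all $s\in S_p$, then $\mu N\lqs L+C_0$.
\end{lemma}
\begin{proof}
Fix a nonzero $b\in\Z[t]$ such that $b\partial$ preserves $\sum_l\Q[t]F_l$. Let $\cM'$ be the $\partial$-stable subspace generated by $F$, and let $m$ be its dimension. Then
\[
\Omega:=F\wedge(b\partial)F\wedge\dots\wedge(b\partial)^{m-1}F
\]
is nonzero. Its coordinates with respect to the $F_l$ are polynomials of degree at most $mL+O(1)$.

Fix $p$ and let $\Lambda:=\cM\cap\Q[t]_{(p)}\cL$. This is a lattice over the discrete valuation ring $\Q[t]_{(p)}$, whose completion is $k_p[[\ee]]$. It is $\partial$-stable because $B$ is a unit at $p$. The same holds for $\Lambda':=\Lambda\cap\cM'$, so the completion of $\Lambda'$ has a basis of elements killed by $\partial$. Each $s\in S_p$ extends to the completion and takes these elements to constants. We may therefore choose this basis so that $n_p(\cM')$ of its coordinate functions come from $S_p$. On the elements $(b\partial)^lF\in\Lambda'$ with $l<m$, these coordinates are $O(\ee^{N-m})$.

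It follows that $\Omega$ vanishes to order at least $n_p(\cM')(N-m)$ in $\bigwedge^m\Lambda$. The lattice $\Lambda$ does not depend on $F$, so each coordinate of $\Omega$ with respect to the $F_l$ has order at least $n_p(\cM')N-O(1)$ at $p$. Taking a nonzero coordinate and comparing degrees gives $e(\cM')N\lqs mL+O(1)$. Finally, $e(\cM')\gqs\mu m$ by the choice of $\cM$.
\end{proof}

\subsection{The determinant}
\begin{proof}[Proof of Theorem \ref{crt}]
Let $N$ be large and put $L:=\lfloor\mu N\rfloor-C_0-1$. In this proof $O(\cdot)$ has an absolute constant, while $O^*(\cdot)$ may depend on everything except $N$.

For each $p$, choose $n_p(\cM)$ elements $s$ of $S_p$ whose restrictions to $\cM$ are independent. If $\alpha'\in\C$ is any root of $p$, write $s^{\alpha'}$ for $s$ followed by the corresponding embedding of $k_p$. Form the matrix $\mathbf M$ with entries
\[
\text{coefficient of $\ee^n$ in }s^{\alpha'}(t^aF_l).
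\]
Its rows are indexed by $(p,\alpha',s,n)$ with $0\lqs n<N$, and its columns by $(a,l)$ with $0\lqs a<L$. It is the complexification of a $\Q$-linear map that is injective by Lemma \ref{zero}. It has $\mu R'N$ rows and $R'L=\mu R'N-O^*(1)$ columns.

We first bound the entries. The coefficient of $\ee^n$ in $s(F)$ is the constant term of $s(\partial_nF)$, and the constant terms of the elements of $s(\cL)$ have a common denominator. So by \eqref{type}, multiplying each row by $c_1\ell_N^\kappa B(\alpha')^N$, for a fixed integer $c_1\gqs1$, makes its entries algebraic integers. Next, \eqref{type} with $n=1$ shows that generators of $\cL$ satisfy a linear differential system with no finite singularities except $0$ and $1728$. Their images under $s^{\alpha'}$ satisfy the same system, and so converge for $|\ee|<\delta(\alpha'):=\min(|\alpha'|,|\alpha'-1728|)$. Put
\[
\lambda(\alpha'):=C_1\bigl(1+\kappa+\log N_0+\log^+|\alpha'|+\log^+(1/\delta(\alpha'))\bigr)
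\]
with $C_1$ a large absolute constant. By Cauchy's inequality and $\ell_N\lqs3^N$, both the entries of a row and its multiplier have modulus at most $e^{\lambda(\alpha')(L+N)}$ for large $N$. Since $\alpha$ and $\alpha-1728$ are nonzero algebraic integers,
\[
\sum_{\alpha'}\log^+(1/\delta(\alpha'))\lqs\mah(\alpha)+\mah(\alpha-1728)=O(W).
\]
Hence the sum of $\lambda(\alpha')$ over the roots of $p$ is $O(W)$. By \eqref{mu}, its sum over all rows is $O(PAWN)$.

Galois conjugation permutes the rows of the matrix of algebraic integers just constructed. Therefore one of its maximal minors has modulus at least $1$. Let $\mathbf M'$ be obtained from $\mathbf M$ by dividing each row by $e^{\lambda(\alpha')(L+N)}$. By the Cauchy-Binet formula, the product $\Pi$ of the $R'L$ singular values of $\mathbf M'$ satisfies
\begin{equation}\label{lower}
\log\Pi\gqs-O\bigl(PAWN(L+N)\bigr).
\end{equation}
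Each singular value is $O^*(N)$, since the entries of $\mathbf M'$ have modulus at most $1$.

We next show that many singular values are small. Consider the functionals
\begin{equation}\label{fnl}
F\mapsto\sum_{\alpha\text{ active}}\ \sum_{n<N}c_{\alpha,n}\,(\partial_nF)(\alpha,w_\alpha),\qquad\mathbf c=(c_{\alpha,n}).
\end{equation}
For active $\alpha$, the map $F\mapsto F(\alpha+\ee,w_\alpha)$ on $\cM$ is a nonzero complex linear combination of the chosen $s^\alpha$, with coefficients independent of $N$. So the values of \eqref{fnl} on the functions $t^aF_l$ form a vector $\mathbf c'\mathbf M'$, where $\mathbf c'$ depends linearly on $\mathbf c$ and $\|\mathbf c\|=O^*(\|\mathbf c'\|)$.

Put $N':=\lfloor PN/(4T)\rfloor$ and require \eqref{fnl} to vanish on $t^aw^b$ for all $a<N'$ and $b<T$. This leaves a space of vectors $\mathbf c$ of dimension at least $PN/4$. For these $\mathbf c$ we may subtract from $t^aF_l$ the terms of degree less than $N'$ in its Taylor series at $t_0$. For $|t-t_0|\lqs2\rho$, the coefficients in $w$ of the remainder are at most $2^{-N'}e^{O(WL)}$. Cauchy's inequality on the circles $|t-\alpha|=\rho$ now gives, for large $N$,
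\[
\|\mathbf c'\mathbf M'\|\lqs\exp\left(-\frac{PN}{6T}+O\bigl(W(L+N)\bigr)\right)\|\mathbf c'\|.
\]
The numbers of rows and columns differ by $O^*(1)$. By the minimax principle, $PN/4-O^*(1)$ of the singular values are therefore bounded by this exponential. Thus
\begin{equation}\label{upper}
\log\Pi\lqs-\frac{P^2N^2}{24T}+O\bigl(PWN(L+N)\bigr)+O^*(N\log N).
\end{equation}
Compare \eqref{lower} and \eqref{upper}, divide by $PN^2$ and let $N\to\infty$. With \eqref{mu} we obtain
\[
\frac PT\ll AW(1+\mu)\lqs AW+\frac{P(AW)^2}R,
\]
and the theorem follows.
\end{proof}

\section{Denominators of modular functions and their integrals}\label{denom}
From now on $t=j(z)$, and functions on $\H$ become functions on the disc through a fixed branch of $j^{-1}$. Put $q=e^{2\pi iz}$ and
\[
\phi:=q\frac{dj}{dq}=-\frac{E_4^2E_6}\Delta,\qquad\text{so that}\qquad\partial=\frac1\phi\,q\frac d{dq},\qquad\frac J\phi=-\frac{E_4E_6}\Delta.
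\]
Here $E_4$ and $E_6$ are the holomorphic Eisenstein series with constant term $1$. The operator $J\partial$ preserves holomorphy on $\H$. Since $J^{n+1}\partial^{n+1}=(J\partial-nJ')J^n\partial^n$, so does every $J^n\partial^n$.

Let $\F$ be the field generated over a number field $k_0$ by $j$ and finitely many functions $j\circ\g$, where the $\g$ are integer matrices with positive determinants dividing $N_0$. Its elements are modular functions for $\G(N_0)$. Let $\cO$ be the ring of $\psi\in\F$ that are holomorphic on $\H$ and for which the expansion of $\psi\circ\sigma$ in $q^{1/N_0}$ has algebraic integer coefficients for every $\sigma\in\G$. The symmetric functions of these translates are polynomials in $j$ with algebraic integer coefficients. So $\cO$ lies in the integral closure of $\Z[t]$ in $\F$, and is a finitely generated $\Z[t]$-module. Let $\cY$ be the $\Z[t]$-module generated by the nine functions
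\begin{equation}\label{nine}
\partial^b(z^a\phi)\qquad(0\lqs a,b\lqs2).
\end{equation}

\begin{lemma}\label{types}
\begin{enumerate}
\item If $\cL$ and $\cL'$ have types $\kappa$ and $\kappa'$, then $\cL+\cL'$ has type $\max(\kappa,\kappa')$ and $\cL\cL'$ has type $\kappa+\kappa'$.
\item If $\cL$ has type $\kappa$ and a positive integer multiple of $\partial G$ is in $\cL$, then $\cL+\Z[t]G$ has type $\kappa+1$.
\item The modules $\Z[t]$, $\Z[t]w$, $\Z[t]J^{-1}$ and $\cO$ have type $0$.
\item The module $\cY$ has type $2$.
\end{enumerate}
\end{lemma}
\begin{proof}
The rule $\partial_n(FG)=\sum_l\partial_lF\,\partial_{n-l}G$ gives (i), and shows that \eqref{type} need only be checked on generators. Part (ii) follows from $\partial_nG=n^{-1}\partial_{n-1}\partial G$. In (iii), only $\cO$ requires an argument.

We have $q\in t^{-1}+t^{-2}\Z[[1/t]]$. So the substitution $t\mapsto t+\ee$ sends $q$ to $q(1+\ee\chi)$ with $\chi\in\Z[[q,\ee]]$. It sends $q^{m/N_0}$ to $q^{m/N_0}(1+\ee\chi)^{m/N_0}$, and $N_0^{2n}\binom{m/N_0}n\in\Z$. Hence $N_0^{2n}\partial_n$ preserves the integrality of expansions in $q^{1/N_0}$. It also commutes with the action of $\G$ and preserves $\F$. Since $J^n\partial_n$ preserves holomorphy, (iii) follows.

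For (iv), the same substitution sends $\log q=2\pi iz$ to $\log q+\log(1+\ee\chi)$. So if $\psi\in\Z((q))[\log q]$ has degree at most $2$ in $\log q$, then $\ell_n^2\partial_n\psi\in\Z((q))[\log q]$. Let $\mathcal S$ be the $\C$-span of $\phi$, $\phi\log q$ and $\phi\log^2q$. The Wronskian of this basis with respect to $\partial$ is $2\phi^3(\partial\log q)^3=2$. Thus, for $n\gqs1$ and $0\lqs b\lqs2$, there are unique functions $a_0,a_1,a_2$ with
\[
\partial_n\partial^b\psi=a_0\psi+a_1\partial\psi+a_2\partial^2\psi\qquad\text{for all }\psi\in\mathcal S.
\]
They are $\G$-invariant, because $\mathcal S$ is stable under substitutions from $\G$. By Cramer's rule, $2\ell_n^2J^{n+5}a_l$ is holomorphic on $\H$ and lies in $\Z((q))[\log q]$. Periodicity excludes $\log q$, so it lies in $\Z[j]$. As $n+5\lqs6n$, this proves (iv).
\end{proof}

Suppose $f$ has weight $2h$ for $\G$ and coefficients in $k_0$, and put $(f|\g)(z):=\nu(\g,z)^{-2h}f(\g z)$. If $\g$ is one of the matrices defining $\F$ then, for some positive integer $c$,
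\begin{equation}\label{inO}
c\,J^h\phi^{-h}(f|\g)\in\cO.
\end{equation}
To see that this function is in $\F$, write $\g$ as a scalar times $\g_1\left(\begin{smallmatrix}n&0\\0&1\end{smallmatrix}\right)\g_2$ with $\g_1,\g_2\in\G$. The function $f(nz)/\phi(z)^h$ is modular for $\G_0(n)$ with coefficients in $k_0$, and so belongs to $k_0(j(z),j(nz))$. Now substitute $\g_2z$ for $z$. For integrality, note that each translate of $f|\g$ by $\G$ is a rational multiple of some $f((az+b)/d)$, and that the coefficients of $f$ have bounded denominators.

The degree of $\F$ will be large, but its values at our points lie in a small field.

\begin{lemma}\label{degree}
Let $\g$ be an integer matrix of determinant $n>0$. Suppose $z$ and $\g z$ are CM points of the same discriminant $d$, with $j(z)\neq0,1728$. Then the Taylor coefficients of $j\circ\g$ at $z$, in powers of $t-j(z)$, generate an extension of $K_d$ of degree at most $6\sigma_0(n^2)$.
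\end{lemma}
\begin{proof}
The functions $j\circ\g'$, for integer matrices $\g'$ of determinant $n$ taken modulo $\G$, are the roots of a polynomial over $\Z[j]$. An automorphism of $\C$ over $K_d$ fixes $j(z)$ and $j(\g z)$. So it sends the series of $j\circ\g$ to that of some $j\circ\g'$ with $j(\g'z)=j(\g z)$. The classes of $\g$ and $\g'$ correspond to sublattices $\Lambda_\g$ and $\Lambda_{\g'}$ of index $n$ in $\Lambda=\Z z+\Z$, and then $\Lambda_{\g'}=\beta\Lambda_\g$ with $|\beta|=1$. We have $n\beta\Lambda\subseteq\beta\Lambda_\g\subseteq\Lambda$, so $n\beta$ is an integer of $\Q(\sqrt d)$ of norm $n^2$. There are at most $6\sigma_0(n^2)$ such integers.
\end{proof}

\section{Algebraic independence of the integrals}\label{functional}
For $\delta=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ put $\delta^*:=\left(\begin{smallmatrix}a&-b\\-c&d\end{smallmatrix}\right)$, so that $-\overline{\delta z}=\delta^*(-\overline z)$. Let $\Pi_h$ be the space of complex polynomials of degree at most $2h-2$.

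\begin{prop}\label{algind}
Let $\delta_1,\dots,\delta_m$ be integer matrices whose determinants are distinct primes with product $N_1$. Let $\omega$ be an integer matrix with coprime entries and $\det\omega>N_1^2$. Let $f,g$ be as in \eqref{phi}, and let $Q_l^{(1)},Q_l^{(2)}$ be nonzero elements of $\Pi_h$. Then any functions $G_1,\dots,G_m$ on $\H$ with
\[
\frac{dG_l}{dz}=(f|\delta_l)\,Q_l^{(1)}+(g|\delta_l^*\omega)\,Q_l^{(2)}
\]
are algebraically independent over $\C(j)$.
\end{prop}

The proof consists of the next two lemmas.

\begin{lemma}
The derivatives $dG_l/dz$ are linearly independent over $\C$.
\end{lemma}
\begin{proof}
Suppose $f\neq0$ and let $n_0$ be the least positive exponent in its $q$-expansion. If $\det\delta_l=p$, the least positive exponent in $f|\delta_l$ is $n_0p$ or $n_0/p$. These exponents are distinct, so the $f|\delta_l$ are linearly independent. So are the $g|\delta_l^*$ if $g\neq0$.

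Powers of $z$ are linearly independent over periodic functions. A relation among the $dG_l/dz$ therefore gives, for each power of $z$, an identity $\psi=\psi'|\omega$. Here $\psi$ is a combination of the $f|\delta_l$ and $\psi'$ is a combination of the $g|\delta_l^*$, so both are modular forms for $\G(N_1)$. By the previous paragraph, it suffices to show that any such identity has $\psi=\psi'=0$.

If $\psi\neq0$, its stabilizer in $\SL_2(\R)$ is a proper closed subgroup. Its Lie algebra is normalized by the Zariski dense group $\G(N_1)$, and so is zero. Hence the stabilizer is discrete and contains $\G(N_1)$ with finite index. In particular, the traces of its elements are algebraic integers. It contains $\sigma\omega^{-1}\sigma'\omega$ for all $\sigma,\sigma'\in\left\{\left(\begin{smallmatrix}1&N_1\\0&1\end{smallmatrix}\right),\left(\begin{smallmatrix}1&0\\N_1&1\end{smallmatrix}\right)\right\}$. The traces of these four elements are $2\pm N_1^2a^2/\det\omega$, as $a$ runs over the entries of $\omega$. The entries are coprime, so $\det\omega$ divides $N_1^2$, a contradiction.
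\end{proof}

\begin{lemma}
Let $\G'$ have finite index in $\G$, and let $\mathcal W$ be its space of holomorphic modular forms of weight $2h$. Primitives of linearly independent elements of $\mathcal W\otimes\Pi_h$ are algebraically independent over $\C(j)$.
\end{lemma}
\begin{proof}
View $\mathcal W\otimes\Pi_h$ as a space of functions on $\H$, and let $\mathcal V$ be the space of all their primitives. The group $\G'$ acts on $\mathcal V$ by substitution. On $\mathcal V/\C=\mathcal W\otimes\Pi_h$ it acts through the irreducible representation of $\SL_2(\C)$ on $\Pi_h$. Let $\mathcal G$ be the Zariski closure of $\G'$ in $\GL(\mathcal V)\times\SL_2(\C)$. It maps onto $\SL_2(\C)$. The kernel consists of the maps $G\mapsto G+\varphi(dG/dz)$, where $\varphi$ runs over an $\SL_2(\C)$-stable subspace of the dual of $\mathcal W\otimes\Pi_h$. The annihilator of this subspace has the form $\mathcal W_0\otimes\Pi_h$.

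Suppose $0\neq\psi\in\mathcal W_0$. Then $\mathcal G$ acts on the primitives of $\psi\Pi_h$ through $\SL_2(\C)$. By complete reducibility, there is a linear $\G'$-equivariant choice of a primitive $G_Q$ of $\psi Q$ for $Q\in\Pi_h$. Define $\mathcal E(z)$ to be $G_Q(z)$ with $Q(\tau)=(z-\tau)^{2h-2}$. Equivariance shows that $\mathcal E$ has weight $2-2h$ for $\G'$, and its derivative of order $2h-1$ is $(2h-2)!\,\psi$. Bol's identity gives the same relation at every cusp, so $\mathcal E$ is holomorphic at the cusps. A holomorphic modular form of negative weight vanishes, and we get the contradiction $\psi=0$.

So $\mathcal W_0=0$ and every $\varphi$ occurs. A relation $Z(j,G_1,\dots,G_m)=0$ is preserved when an element of $\G'$ is applied to the $G_l$, and hence when an element of $\mathcal G$ is. As the $dG_l/dz$ are independent, we obtain $Z(j,G_1+c_1,\dots,G_m+c_m)=0$ for all $c_l\in\C$. Thus $Z=0$.
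\end{proof}

\section{Isogenies and geodesics}\label{counting}
In this section and the next, $X$ tends to infinity along a sequence and $m$ is fixed. We use the standard bound $O(|d|^{1/2}\log|d|)$ for the class number of discriminant $d$.

\begin{prop}\label{geod}
Suppose $S\subseteq\cC(X)$ has $|S|\gqs X^{3/2-o(1)}$. For large $X$ there are matrices $\delta_1,\dots,\delta_m,\omega$ as in Proposition \ref{algind}, with determinants at most $X$, and a set $S_1\subseteq\cC(X)$ with $|S_1|\gqs X^{3/4-o(1)}$, such that every $z\in S_1$ has these properties:
\begin{enumerate}
\item each $\delta_lz$ lies in $S$ and has the same discriminant as $z$;
\item $-\overline z=\omega z$;
\item $y\lqs X^{o(1)}$ and $\mah(j(z))\lqs X^{1/2+o(1)}$.
\end{enumerate}
\end{prop}
\begin{proof}
Choose an integer $Z=X^{o(1)}$ with $Z\gqs\log^3X$ and $|S|\gqs X^{3/2}/Z$. All class numbers that occur are at most $Z\sqrt X$. At most $X$ points of $\cC(X)$ have a given first coefficient $a\lqs\sqrt X$, and they satisfy $y\lqs\sqrt X/(2a)$. Hence
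\begin{equation}\label{high}
|\cC(X)|\lqs X^{3/2},\qquad\#\{z\in\cC(X):y>Z^2\}\lqs\frac{X^{3/2}}{Z^2},\qquad\sum_{z\in\cC(X)}y\ll X^{3/2}\log X.
\end{equation}

Let $\cP$ be the set of the first $Z^4$ odd primes. Call $d$ {\em good} if the sum of $y$ over the points of $\cC(X)$ of discriminant $d$ is at most $Z^3\sqrt X$, and if $\left(\frac dp\right)=1$ for at least a quarter of the $p\in\cP$. By \eqref{high}, the first condition fails for $O(X\log X/Z^3)$ discriminants. Fewer than $|\cP|/4$ primes divide $d$, so failure of the second condition implies $\sum_{p\in\cP}\left(\frac dp\right)\lqs-|\cP|/4$. On the other hand,
\[
\sum_{-X\lqs d<0}\Bigl(\sum_{p\in\cP}\Bigl(\frac dp\Bigr)\Bigr)^2\lqs X|\cP|+\sum_{p\neq p'}pp'\lqs2X|\cP|,
\]
and so this happens for at most $32X/Z^4$ discriminants. We may therefore shrink $S$ to a set of at least $X^{3/2}/(2Z)$ points, all with good discriminant and $y\lqs Z^2$. Since $\log^+|j(z)|\ll y$ on the fundamental domain, every point of good discriminant has $\mah(j(z))\ll Z^3\sqrt X$.

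Next we find the $\delta_l$. For each pair $(d,p)$ with $\left(\frac dp\right)=1$, fix an invertible ideal $\mathfrak p$ of norm $p$ in the order of discriminant $d$. For $z'\in S$ of discriminant $d$, let $z\in\cC(X)$ represent the lattice $\mathfrak p^{-1}(\Z z'+\Z)$. Then $z$ has discriminant $d$, and $z'=\delta z$ for an integer matrix $\delta$ of determinant $p$. The map $(z',p)\mapsto(z,p)$ is injective, so we obtain at least $|\cP|X^{3/2}/(8Z)$ pairs $(z,p)$ with $p\in\cP$. At most $|\cP|X^{3/2}/Z^2$ of them have $y>Z^2$. The points $z$ that occur in fewer than $m$ pairs account for at most $mX^{3/2}$ more. Hence at least $X^{3/2}/(10Z)$ points $z$ with $y\lqs Z^2$ occur with $m$ different primes.

Each $\delta$ here takes a point of the fundamental domain with imaginary part at most $Z^2$ to another such point. Its entries are therefore $O(\sqrt p\,Z^2)$, which is $X^{o(1)}$. By the pigeonhole principle, a single choice of $\delta_1,\dots,\delta_m$ gives (i) and (iii) for $X^{3/2-o(1)}$ points $z$.

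The coefficients $a,b,c$ of such a point are at most $H:=2Z^4\sqrt X$ in size. By the pigeonhole principle again, there are coprime integers $a',b',c'=O(\sqrt H)$ with $a'c-b'b+c'a=0$. This says that $a'|z|^2+b'(z+\overline z)+c'=0$, or
\[
-\overline z=\omega z\qquad\text{for}\qquad\omega=\begin{pmatrix}b'&c'\\a'&b'\end{pmatrix},\qquad\det\omega=|a'z+b'|^2>0.
\]
If $\det\omega\lqs N_1^2$, then $a',b'=O(N_1)$ and $c'=O(N_1Z^4)$. There are $X^{o(1)}$ such triples, and each accounts for $O(H^2)=X^{1+o(1)}$ points. We discard these points. There are $O(H^{3/2})=X^{3/4+o(1)}$ triples in all, so one of them serves $X^{3/4-o(1)}$ of the remaining points. Its determinant is $O(H)$, and so at most $X$.
\end{proof}

\section{Proof of Theorem \ref{main2}}\label{proof}
Suppose the theorem fails for some $r$. Then there is a sequence $X\to\infty$, with vectors $\xi\in\C^r$ and integers $M=X^{o(1)}$ depending on $X$, for which
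\[
S:=\{z\in\cC(X):\Phi(z)\text{ is $M$-algebraic at }(z,\xi)\}
\]
has at least $X^{3/2-o(1)}$ elements. Put
\begin{equation}\label{params}
m:=8(r+14),\qquad D:=\bigl\lfloor X^{1/(5(r+14))}\bigr\rfloor,
\end{equation}
and take $\delta_l$, $\omega$ and $S_1$ from Proposition \ref{geod}. Set $\delta_l':=\delta_l^*\omega$ and $N_0:=N_1\det\omega$. Let $\F$ be generated by the coefficients of $f$ and $g$, together with $j$ and all $j\circ\delta_l$ and $j\circ\delta_l'$. For $z\in S_1$,
\begin{equation}\label{refl}
\delta_l'z=-\overline{\delta_lz}.
\end{equation}
We will reach a contradiction with Theorem \ref{crt}.

\subsection{The disc}
Remove the two elliptic points from $S_1$. If $z_0$ is $i$ or $(\pm1+\sqrt{-3})/2$, then every remaining $z$ has
\[
a|z_0-z||z_0-\overline z|=|az_0^2+bz_0+c|\gqs1.
\]
So the distance from $j(z)$ to $\{0,1728\}$ is $\gg X^{-3/2}$. Also $|j(z)|\lqs\exp(X^{o(1)})$. The region defined by these bounds is covered by $X^{o(1)}$ discs $|t-t_0|\lqs\rho$ centered in it, where $5\rho$ is the distance from $t_0$ to $\{0,1728\}$. The function $j$ maps each closed half of the fundamental domain homeomorphically to a closed half plane. So over each disc, two branches of $j^{-1}$ account for all our points.

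Shrinking $S_1$, we may assume that it lies on one branch over one such disc, with
\begin{equation}\label{P}
P:=|S_1|\gqs X^{3/4-o(1)},\qquad\log(2+|t_0|+\rho+1/\rho)\lqs X^{o(1)}.
\end{equation}
The pairs $(\alpha,w_\alpha)$ will be $(j(z),z)$ for $z\in S_1$.

\subsection{The module}
Define polynomials with integer coefficients by
\[
Q_l(\tau,w):=\nu(\delta_l,w)^u\,\nu(\delta_l',w)^v\,(\tau-\delta_lw)^u(\tau+\delta_l'w)^v.
\]
They have degree at most $2h-2$ in each variable. Set
\[
G_l(z,w):=2\pi i\left(\int_i^{\delta_lz}f(\tau)Q_l(\tau,w)\,d\tau+\int_i^{\delta_l'z}g(\tau)Q_l(-\tau,w)\,d\tau\right).
\]
These functions are holomorphic in $z$. By \eqref{phi} and \eqref{refl},
\begin{equation}\label{diag}
G_l(z,z)=2\pi i\,\nu(\delta_l,z)^u\,\nu(\delta_l',z)^v\,\Phi(\delta_lz)\qquad(z\in S_1).
\end{equation}
Differentiating with $w$ held fixed gives
\begin{equation}\label{dG}
\partial G_l=\frac{f|\delta_l}{\phi^h}\cdot\phi^{h-1}Q_l^{(1)}(z,w)+\frac{g|\delta_l'}{\phi^h}\cdot\phi^{h-1}Q_l^{(2)}(z,w),
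\end{equation}
where
\[
Q_l^{(1)}:=\det(\delta_l)\,\nu(\delta_l,z)^{2h-2}Q_l(\delta_lz,w),\qquad
Q_l^{(2)}:=\det(\delta_l')\,\nu(\delta_l',z)^{2h-2}Q_l(-\delta_l'z,w).
\]
These are nonzero elements of $\Z[z,w]$, of degree at most $2h-2$ in each variable. For $a\lqs2h-2$, the function $z^a\phi^{h-1}$ lies in the product module $\cY^{h-1}$. So by \eqref{inO} and \eqref{dG}, a positive integer multiple of $\partial G_l$ lies in
\[
\cL_0:=\Z[t]+\sum_{a=0}^{2h-2}w^aJ^{-h}\,\cO\,\cY^{h-1}.
\]
Now let $\cL$ be the $D$-fold product
\[
\cL:=\bigl(\cL_0+\Z[t]G_1+\dots+\Z[t]G_m\bigr)^D.
\]
By Lemma \ref{types} it has type $(2h-1)D$. Its elements have degree less than $T:=2hD$ in $w$. It contains all monomials of degree at most $D$ in the $G_l$. Apply Proposition \ref{algind} at a value of $w$ for which no $Q_l^{(1)}(\cdot,w)$ or $Q_l^{(2)}(\cdot,w)$ vanishes identically. This shows that these monomials are linearly independent over $\Q(t)$, and so
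\begin{equation}\label{R}
R\gqs D^m/m!=X^{8/5-o(1)}.
\end{equation}
The class number bound, Proposition \ref{geod}(iii) and \eqref{P} show that condition (ii) of Theorem \ref{crt} holds with
\begin{equation}\label{W}
W=X^{1/2+o(1)}D.
\end{equation}

\subsection{The values}
Let $z\in S_1$ have discriminant $d$ and put $\alpha=j(z)$. The points $\delta_lz$ and, by \eqref{refl}, $\delta_l'z$ also have discriminant $d$. By Lemma \ref{degree} and the divisor bound, there is a number field $K\supseteq K_d$ with $[K:\Q(\alpha)]\lqs X^{o(1)}$ such that $\F$ embeds in $K((t-\alpha))$ by expansion at $z$. In particular, the values of $\cO$ at $z$ lie in $K$. So does $\Delta(\delta_lz)/\Delta(z)$, since $(\Delta|\delta_l)/\Delta\in\F$ by \eqref{inO}.

Write $\beta_l:=\Phi(\delta_lz)$. By \eqref{diag}, the space $Y_\alpha$ lies in the $K$-span of the products of three factors:
\begin{enumerate}
\item a monomial of degree at most $hD$ in the values at $z$ of the nine functions \eqref{nine};
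\item a power $(2\pi i)^a$ with $0\lqs a\lqs D$;
\item a monomial of degree at most $D$ in $\beta_1,\dots,\beta_m$.
\end{enumerate}
Let $\mathcal R_n$ be the $K$-span of the monomials of degree at most $n$ in $\pi,\Delta(z),\xi_1,\dots,\xi_r$. As $\delta_lz\in S$, the number $\beta_l$ is a root of a nonzero polynomial of degree at most $M$ with coefficients in $\mathcal R_M$. Let $c_l\neq0$ be its leading coefficient. Using this equation repeatedly shows
\[
c_l^D\beta_l^a\in\sum_{b=0}^{M-1}\mathcal R_{MD}\,\beta_l^b\qquad(0\lqs a\lqs D).
\]
After multiplication by $(c_1\cdots c_m)^D$, the monomials in (iii) therefore lie in a $K$-space of dimension at most $M^m(mMD+1)^{r+2}$. Hence
\[
\dim_{\Q(\alpha)}Y_\alpha\lqs[K:\Q(\alpha)]\,(hD+1)^9(D+1)\,M^m(mMD+1)^{r+2},
\]
and condition (i) of Theorem \ref{crt} holds with $A=X^{o(1)}D^{r+12}$.

With \eqref{params} and \eqref{W} we now have
\[
TAW\lqs X^{1/2+o(1)}D^{r+14}\lqs X^{7/10+o(1)},\qquad T(AW)^2\lqs X^{7/5+o(1)}.
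\]
For large $X$, the bounds \eqref{P} and \eqref{R} contradict both alternatives of Theorem \ref{crt}. This proves Theorem \ref{main2}, and with it Theorem \ref{main1}.\qed

\section{Epstein zeta values and Heegner cycles}\label{apps}
\begin{proof}[Proof of Corollary \ref{indep}]
Choose $\eta$ so that Theorem \ref{main1} holds for vectors $\xi$ of each length less than $r$. Given a tuple with a relation, let $l$ be minimal such that $\pi,\Psi(z_1),\dots,\Psi(z_l)$ satisfy a nonzero relation of degree at most $X^\eta$. Then $l\gqs1$ since $\pi$ is transcendental. Regard the relation as a polynomial in $\Psi(z_l)$. By minimality its coefficients do not all vanish, so $\Psi(z_l)$ is $X^\eta$-algebraic at $(z_l,\xi)$ for $\xi=(\Psi(z_1),\dots,\Psi(z_{l-1}))$. For each $l$ and each choice of the other points, \eqref{bound} leaves $O(X^{3/2-\eta})$ possibilities for $z_l$.
\end{proof}

The same argument applies to $\Phi$.

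\subsection{Epstein zeta functions}
The Epstein zeta function of the form attached to a CM point $z$ satisfies
\[
\zeta_z(h):=\sum_{(m,n)\neq(0,0)}\frac1{(am^2+bmn+cn^2)^h}=\frac2{(h-1)!}\left(\frac{2\pi}{\sqrt{|d|}}\right)^hE_0^*(z,h).
\]
Up to scaling it is the spectral zeta function of the torus $\C/(\Z z+\Z)$; compare \cite[Sect. 5]{OS}. These values are also partial zeta values of imaginary quadratic orders, and their connection with regulators and polylogarithms is described in \cite{ZG}. Since $\sqrt{|d|}\in iK_d$, Theorem \ref{main1} with $\xi=(i)$ gives the following.

\begin{cor}
For each integer $h\gqs2$ there exists $\eta>0$ so that, for all but $O(X^{3/2-\eta})$ points $z\in\cC(X)$, the numbers $\pi$ and $\zeta_z(h)$ satisfy no nonzero polynomial relation over $K_d$ of degree at most $X^\eta$. In particular $\zeta_z(h)$ is irrational for these $z$.
\end{cor}

\subsection{Cusp forms}
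Let $f\neq0$ be a cusp form of weight $2h$ for $\G$ with algebraic coefficients. Its periods are the integrals $\int_0^{i\infty}f(\tau)\tau^n\,d\tau$ for $0\lqs n\lqs2h-2$. To a CM point $z$ attach
\[
I_f(z):=\int_z^{i\infty}f(\tau)(a\tau^2+b\tau+c)^{h-1}\,d\tau.
\]
Taken modulo periods, and up to normalizing factors, such integrals are the complex Abel-Jacobi invariants of Heegner cycles on Kuga-Sato varieties. Schoen \cite{Sch} showed that cycles of this kind generate groups of infinite rank, and this was extended in \cite{BDLP,Lil}. Those proofs show that certain complex invariants have large or infinite order, and then use Galois cohomology. Theorem \ref{main2} applies to the complex numbers themselves.

\begin{cor}
There exists $\eta>0$ so that, for all but $O(X^{3/2-\eta})$ points $z\in\cC(X)$, the number $I_f(z)$ is not a $K_d$-linear combination of the periods of $f$. Modulo the $\Q$-span of the periods, the numbers $I_f(z)$ generate a group of infinite rank.
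\end{cor}
\begin{proof}
Take $g=0$ and $u=v=h-1$ in \eqref{phi}. Then $I_f(z)+a^{h-1}\Phi(z)$ is an integer linear combination of the numbers $\int_i^{i\infty}f(\tau)\tau^n\,d\tau$ with $0\lqs n\lqs2h-2$. Let $\xi$ consist of these numbers together with any finite set $\Sigma\subseteq\C$. Theorem \ref{main2} shows that $I_f(z)$ lies in the $K_d$-span of $\Sigma$ for only $O(X^{3/2-\eta})$ points $z\in\cC(X)$. Both statements follow.
\end{proof}

\end{document}
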